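# The Gordon–Smith equivalence from finite-dimensional Kähler identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Smith proved that a wreath product symplectic reflection algebra at $t=0$ is derived equivalent to a crepant resolution of the spectrum of its centre. We give a short proof that treats all parameters at once. A stable module can be rotated into a module for a generic parameter, and the rotation preserves Ext groups. The proof uses no Hilbert schemes, $n!$ theorem, semismallness or positive characteristic.

## 1. Introduction

Let $\Gamma\subset SL_2(\mathbb C)$ be a non-trivial finite group, and let $G=S_n\ltimes\Gamma^n$ act on $V=(\mathbb C^2)^n$ with its symplectic form $\omega$. Let $S$ be the set of $s\in G$ with $\operatorname{rank}(1-s)=2$. For $s\in S$, let $\omega_s$ be the 2-form with radical $V^s$ that agrees with $\omega$ on $(1-s)V$. A *parameter* is a conjugation-invariant function $c:S\to\mathbb C$. Put
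$$\kappa_c=\sum_{s\in S}c_s\,\omega_s\otimes s,\qquad H_c=(TV\rtimes G)\big/\big([v,w]-\kappa_c(v,w)\big).$$
Let $Z_c$ be the centre of $H_c$, and let $X_c=\operatorname{Spec}Z_c$.

**Theorem.** *For every $c$ there are a projective crepant resolution $\pi:Y\to X_c$ and a vector bundle $P$ on $Y$ with an action of $H_c$ such that*
$$R\Gamma(Y,P\otimes-):D^b(\operatorname{coh}Y)\longrightarrow D^b(\operatorname{mod}H_c)$$
*is an equivalence of triangulated categories. For a suitable stability condition, $Y$ is the whole moduli scheme of stable $H_c$-modules that restrict to the regular representation of $G$, and $P$ is the universal module.*

This contains the main theorem of Gordon and Smith [GS].

### Previous proofs

The proofs I know first treat $c=0$ and then deform.

The proof in [GS] has four stages:

1. Haiman's $n!$ theorem [H1], in its geometric form.
2. The description of the Hilbert scheme of the minimal resolution of $\mathbb C^2/\Gamma$ as a space of stable $H_0$-modules [H2].
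3. Semismallness of this resolution, and its persistence under deformation.
4. The criterion of Bridgeland–King–Reid [BKR] and Van den Bergh [VdB], which rests on the new intersection theorem.

Bezrukavnikov and Kaledin [BK] proved the case $c=0$ by quantization in characteristic $p$; see also [L1]. Karmazyn [Ka] recovered the Gordon–Smith theorem by deforming a tilting bundle given at $c=0$. For $S_n$, Ginzburg [Gi] and Losev [L2] gave other constructions of the bundle at $c=0$.

Recently Griffeth [Gr] gave a short proof of the $n!$ theorem by quaternionic rotation of Cherednik algebra modules. Using it in stage 1 gives the simplest previous route that I know. That route still needs Haiman's passage from the $n!$ theorem to its geometric form, followed by the later stages.

### What is new

We replace all four stages by a direct argument based on two matrix computations.

- Lemma 2 rotates stable modules for an arbitrary parameter into modules for another parameter, which we can arrange to be generic. The case of $S_n$ with zero stability parameter is Griffeth's rotation theorem [Gr, §2].
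- Lemma 3 shows that **rotation preserves all Ext groups**. This is the main new step.

For a generic parameter, the algebra is Morita equivalent to a regular commutative ring, so its Ext groups are known. Smoothness of $Y$ and a resolution of its diagonal then follow at once. We neither need nor prove an identification of $Y$ with a Hilbert scheme.

The two lemmas are finite-dimensional analogues of Verbitsky's results on hyperholomorphic bundles [Ve, Theorems 2.5 and 4.1]. The view of modules as translation-invariant connections comes from Kronheimer [Kr] and Sardo Infirri [SI]. The use of the diagonal in §5 follows [BO] and [BKR].

## 2. Standard tools

Let $R=\mathbb CG$ be the regular representation with its standard Hermitian metric, and let $e=|G|^{-1}\sum_g g$. After conjugation we may assume $\Gamma\subset SU(2)$. Let $x_i,y_i$ be the standard basis of the $i$-th summand of $V$, with $\omega(x_i,y_i)=1$.

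Besides textbook homological algebra, we use the following general facts. Those in (A) hold for all symplectic reflection algebras at $t=0$, whether or not a crepant resolution exists.

**(A) Structure of $H_c$** [EG, Theorems 1.3, 1.7, 3.1, 3.3 and Proposition 3.8].

- For the degree filtration, $\operatorname{gr}H_c=\operatorname{Sym}V\rtimes G$ and $\operatorname{gr}Z_c=(\operatorname{Sym}V)^G$. Also $Z_c\cong eH_ce$.
- Over the smooth locus of $X_c$, the algebra $H_c$ is the endomorphism algebra of a vector bundle whose fibres are isomorphic to $R$ as $G$-modules.
- Every simple $H_c$-module has dimension at most $|G|$.

By the first item, $Z_c$ is a normal Gorenstein domain of dimension $2n$. Moreover $H_c$ is a finite maximal Cohen–Macaulay $Z_c$-module. Indeed, it is free of finite rank over the polynomial subring of $Z_c$ obtained by lifting a homogeneous system of parameters of $(\operatorname{Sym}V)^G$.

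**(B) Quiver moduli.** Let $\mathcal A=\operatorname{Hom}_G(V,\operatorname{End}R)$ and $\mathbf G=\operatorname{Aut}_G(R)$. These are the representation space and base change group of the McKay quiver, for the indivisible dimension vector $(\dim E)_{E\in\operatorname{Irr}G}$. The moment map is
$$\mu(A)=\sum_i\big([A(x_i),A(x_i)^*]+[A(y_i),A(y_i)^*]\big).$$

Let $z\in\mathbb CG$ be central, with integer eigenvalues and $\operatorname{tr}_Rz=0$. Call $A\in\mathcal A$ *semistable* if $\operatorname{tr}_Nz\ge0$ for every subspace $0\ne N\subsetneq R$ preserved by $G$ and $A(V)$. Call it *stable* if these inequalities are strict. King [Ki, §§2–6] proves the following.

- The quotient $\mathcal A^{ss}/\!/\mathbf G$ is projective over $\mathcal A/\!/\mathbf G$.
- The orbits closed in $\mathcal A^{ss}$ are the direct sums of stable representations. Each contains a solution of $\mu(A)=z$.
- The stable locus is open, and its quotient is a fine moduli space. A non-zero map between stable representations is an isomorphism.

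The ring $\mathbb C[\mathcal A]^{\mathbf G}$ is generated by traces of elements of $TV\rtimes G$ [LP].

**(C) The acyclicity lemma** [PS, Lemme 1.8]. Let $Q^{-m}\to\dots\to Q^0$ be a complex of vector bundles on a smooth variety. If it is exact outside a closed subset of codimension at least $m$, then it is exact in negative degrees.

**(D) Grauert–Riemenschneider vanishing** [GR]. For a resolution $\pi:Y\to X$ of a complex variety, $R^i\pi_*\omega_Y=0$ for $i>0$.

We also recall the Koszul resolution (cf. [EG, §2]).

**Lemma 1.** *Every $H_c$-module $M$ has a functorial projective resolution with terms $H_c\otimes_{\mathbb CG}(\bigwedge^pV\otimes M)$, $0\le p\le 2n$. In particular, $H_c$ has finite global dimension.*

*Proof.* For $\alpha=v_1\wedge\dots\wedge v_p$, let $\alpha_i$ be $\alpha$ with $v_i$ omitted. Set
$$\partial(h\otimes\alpha\otimes m)=\sum_i(-1)^{i-1}\big(hv_i\otimes\alpha_i\otimes m-h\otimes\alpha_i\otimes v_im\big).$$
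Writing $\iota_s$ for contraction with $\omega_s$, the defining relations give
$$\partial^2(h\otimes\alpha\otimes m)=\sum_sc_s\big(hs\otimes\iota_s\alpha\otimes m-h\otimes\iota_s\alpha\otimes sm\big).$$
This vanishes because $\iota_s\alpha\in\bigwedge V^s$ is fixed by $s$. Filter by $\deg h+p$. The associated graded of the augmented complex is the usual Koszul complex $\operatorname{Sym}V\otimes\bigwedge^\bullet V\otimes M\to M$, which is exact. ∎

## 3. Rotation

Consider the graded algebra $\Omega=\bigwedge V^*\otimes\operatorname{End}R$ of matrix-valued forms. The trace $\operatorname{tr}:\Omega\to\bigwedge V^*$ vanishes on graded commutators. We have $\mathcal A=(\Omega^1)^G$ and $A^2(v,w)=[A(v),A(w)]$. Thus $A\in\mathcal A$ makes $R$ an $H_c$-module exactly when
$$A^2=\kappa_c.$$
We denote this module by $A$ as well.

Let $j:V\to V$ be the antilinear map with $jx_i=-y_i$ and $jy_i=x_i$. It commutes with $G$, and $\omega_s(jv,jw)=\overline{\omega_s(v,w)}$. For $A\in\mathcal A$, define $A^\dagger\in\mathcal A$ by $A^\dagger(v)=A(jv)^*$. Explicitly,
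$$A^\dagger(x_i)=-A(y_i)^*,\qquad A^\dagger(y_i)=A(x_i)^*.$$
For a parameter $c$, put $c^*_s=\overline{c_{s^{-1}}}$ and $z_c=\sum_sc_ss$. Since $\omega_{s^{-1}}=\omega_s$, we have
$$\kappa_c(jv,jw)^*=\kappa_{c^*}(v,w).\tag{1}$$

**Lemma 2.** *Let $c$ and $\theta$ be parameters. Suppose $A\in\mathcal A$ satisfies $A^2=\kappa_c$ and $\mu(A)=z_\theta$. Then*
$$(A^\dagger)^2=\kappa_{-c^*},\qquad (A+A^\dagger)^2=\kappa_{c-c^*+\theta}.$$

*Proof.* The first identity follows from (1) by taking adjoints. Put $B=AA^\dagger+A^\dagger A$, so that
$$B(v,w)=[A(v),A^\dagger(w)]+[A^\dagger(v),A(w)].$$
We must show that $F=B-\kappa_\theta$ is zero.

First we show that $\operatorname{tr}F^2=0$. Since $R$ is the regular representation and $\omega_s\wedge\omega_s=0$, any two parameters $a,b$ satisfy
$$\operatorname{tr}(\kappa_a\kappa_b)=|G|\sum_sa_sb_{s^{-1}}\,\omega_s\wedge\omega_s=0.$$
Hence $\operatorname{tr}\kappa_\theta^2=0$. By graded cyclicity, also $\operatorname{tr}B^2=-2\operatorname{tr}\big(A^2(A^\dagger)^2\big)=0$.

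For the cross term, let $v\in V^s$. Then $A(v)$ and $A^\dagger(v)$ commute with $s$, so $\operatorname{tr}(B(v,w)s)=0$ for all $w$. Thus the 2-form $\operatorname{tr}(Bs)$ is a multiple of $\omega_s$, and
$$\operatorname{tr}(B\kappa_\theta)=\sum_s\theta_s\operatorname{tr}(Bs)\wedge\omega_s=0.$$
This proves $\operatorname{tr}F^2=0$.

Next, $\sum_i\omega_s(x_i,y_i)=1$, because this sum does not depend on the symplectic basis. Therefore
$$\sum_iF(x_i,y_i)=\mu(A)-z_\theta=0.\tag{2}$$
As $\mu(A)$ is Hermitian, $\theta^*=\theta$. The formula for $B$ and (1) now give $F(jv,jw)=F(v,w)^*$. In particular,
$$F(y_i,y_k)=F(x_i,x_k)^*,\qquad F(y_i,x_k)=-F(x_i,y_k)^*.\tag{3}$$

Evaluate the 4-form $\frac12\operatorname{tr}F^2$ on $(x_i,y_i,x_k,y_k)$ and sum over all $i,k$. With $\|T\|^2=\operatorname{tr}TT^*$, equations (2) and (3) give
$$\begin{aligned}0&=\sum_{i,k}\operatorname{tr}\Big(F(x_i,y_i)F(x_k,y_k)-F(x_i,x_k)F(y_i,y_k)+F(x_i,y_k)F(y_i,x_k)\Big)\\&=-\sum_{i,k}\Big(\|F(x_i,x_k)\|^2+\|F(x_i,y_k)\|^2\Big).\end{aligned}$$
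Together with (3), this shows $F=0$. ∎

**Lemma 3.** *Suppose $A_1$ and $A_2$ both satisfy the hypotheses of Lemma 2, and put $b=c-c^*+\theta$. Then for all $p$,*
$$\operatorname{Ext}^p_{H_c}(A_1,A_2)\cong\operatorname{Ext}^p_{H_b}(A_1+A_1^\dagger,\ A_2+A_2^\dagger).$$

*Proof.* Let $\xi_i,\eta_i$ be the basis dual to $x_i,y_i$, acting on $\Omega$ by exterior multiplication. Define operators on $\operatorname{End}R$ by $D(v)T=A_2(v)T-TA_1(v)$. By Lemma 1, the left side is the cohomology of $\Omega^G$ with differential
$$d=\sum_i\big(\xi_iD(x_i)+\eta_iD(y_i)\big).$$

Give $\Omega$ its standard $G$-invariant Hermitian metric. The adjoints of $\xi_i,\eta_i$ are the contractions $\iota(x_i),\iota(y_i)$, and $D(v)^*T=A_2(v)^*T-TA_1(v)^*$. So the differential for the pair $(A_1^\dagger,A_2^\dagger)$ is
$$\delta=\sum_i\big(\eta_iD(x_i)^*-\xi_iD(y_i)^*\big),$$
and the differential for the rotated pair is $d+\delta$. By Lemmas 1 and 2, each of $d$, $\delta$ and $d+\delta$ squares to zero on $\Omega^G$. Hence the anticommutator $\{d,\delta\}$ vanishes there.

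The operator $\Lambda=\sum_i\iota(y_i)\iota(x_i)$ commutes with $G$. It satisfies $[\Lambda,\xi_i]=\iota(y_i)$ and $[\Lambda,\eta_i]=-\iota(x_i)$. This gives the Kähler identities
$$[\Lambda,d]=\delta^*,\qquad[\Lambda,\delta]=-d^*.$$
Consequently, on $\Omega^G$,
$$\{d,\delta^*\}=[\Lambda,d^2]=0,\qquad\{\delta,\delta^*\}-\{d,d^*\}=[\Lambda,\{d,\delta\}]=0.$$
The adjoint of the first identity is $\{\delta,d^*\}=0$. Therefore
$$\{d+\delta,(d+\delta)^*\}=2\{d,d^*\}.$$
The cohomology of a finite-dimensional Hermitian complex is the kernel of its Laplacian. So $d$ and $d+\delta$ have isomorphic cohomology in every degree. ∎

## 4. Ext groups of stable modules

Call a parameter $b$ *good* if every simple $H_b$-module is isomorphic to $R$ as a $G$-module. The next lemma is known [EG, Corollary 1.14]. We give an elementary proof, adapting a trace argument of Etingof for $S_n$ [Et].

**Lemma 4.** *All parameters outside a finite union of proper linear subspaces are good.*

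*Proof.* Let $\tau$ be the $G$-character of a simple $H_b$-module. If $h\in G$ fixes $v\in V$, then $[v,w]h=[v,wh]$ has trace zero. Thus
$$\sum_sb_s\,\omega_s(v,w)\,\tau(sh)=0\qquad(h\in G,\ v\in V^h,\ w\in V).\tag{4}$$
These conditions are linear in $b$, and $G$ has only finitely many characters of degree at most $|G|$. So for $b$ outside finitely many proper subspaces, $\tau$ must satisfy (4) for *all* parameters. That is, $\sum_s\omega_s(v,w)\tau(sh)=0$ when $s$ runs over any one conjugacy class in $S$. We show that this forces $\tau(g)=0$ for all $g\ne1$, which suffices because $\tau(1)\le|G|$.

Recall that conjugacy in $G$ is determined by the lengths of the cycles and the $\Gamma$-conjugacy classes of their cycle products. Write $\gamma_i$ for $\gamma\in\Gamma$ acting on the $i$-th summand. Below, $h$ acts on the first $r$ summands as an ordinary $r$-cycle, and we take $v=x_1+\dots+x_r$ and $w=y_1$.

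*Case 1: $g$ has a non-trivial cycle product.* Up to conjugacy, $g=\gamma_1h$ with $\gamma\neq1$ and $h$ as above. The class of $\gamma_1$ gives $\sum_{\gamma'\sim\gamma}\tau(\gamma'_1h)=0$. Every term equals $\tau(g)$, so $\tau(g)=0$.

*Case 2: all cycle products are trivial.* We may assume $g\in S_n$. We use descending induction on the length $r+1\ge2$ of its longest cycle. Up to conjugacy, $g=(1,r+1)h$, where $h\in S_n$ is as above and fixes $r+1$.

Sum over the class of the transpositions. There $\omega_s(v,w)=\frac12\omega(v-sv,w)$, and only the elements $s=\gamma_k(1,k)\gamma_k^{-1}$ can contribute.

- Suppose $k\le r$. If $\gamma=1$, then $sv=v$. If $\gamma\ne1$, then $sh$ falls under Case 1. Either way the term vanishes.
- Suppose $k>r$. The coefficient is $\frac12$, and $sh$ joins the cycles of $h$ through $1$ and $k$, with trivial cycle product. If $h$ fixes $k$, then $sh$ is conjugate to $g$. Otherwise $sh$ has a cycle longer than $r+1$, and the term vanishes by induction.

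Since $h$ fixes $r+1$, the sum is a positive multiple of $\tau(g)$. Hence $\tau(g)=0$. ∎

Let $b$ be good. No simple module is killed by $e$, so $H_beH_b=H_b$. Thus $H_b$ is Morita equivalent to $eH_be\cong Z_b$, which is therefore regular by Lemma 1. Any $H_b$-modules $M,N$ of dimension $|G|$ are simple, so they correspond to points of the smooth $2n$-dimensional variety $X_b$. Consequently
$$\dim\operatorname{Hom}(M,N)\le1,\qquad\dim\operatorname{Ext}^p(M,N)=\binom{2n}{p}\dim\operatorname{Hom}(M,N).\tag{5}$$

Now fix an arbitrary $c$, and write $H,Z,X$ for $H_c,Z_c,X_c$.

**Choice of stability.** Let $\theta$ be the restriction to $S$ of a virtual character of $G$. The element $z_\theta$ acts on the irreducible representation with character $\psi$ by the algebraic integer $\sum_s\theta_s\psi(s)/\psi(1)$. This number is Galois invariant, because $s\mapsto s^k$ permutes $S$ for $k$ prime to $|G|$. So $z_\theta$ has integer eigenvalues. Also $\operatorname{tr}_Rz_\theta=0$.

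Such $\theta$ form a subgroup spanning the parameter space, so they are Zariski dense. By Lemma 4 we can fix one for which $b=c-c^*+\theta$ is good. From now on, stability refers to $z=z_\theta$. Let $\operatorname{Rep}\subset\mathcal A$ be the closed subscheme defined by $A^2=\kappa_c$.

**Proposition 5.** *Every semistable point of $\operatorname{Rep}$ is stable. For stable points $M$ and $N$,*
$$\dim\operatorname{Ext}^1_H(M,M)=2n,\qquad\operatorname{Ext}^\bullet_H(M,N)=0\ \text{ if }M\not\cong N.$$

*Proof.* Let $M,N$ have closed orbits in $\operatorname{Rep}^{ss}$. By (B), we may assume that both solve $\mu=z_\theta$. Their rotations are $H_b$-modules by Lemma 2, and so satisfy (5). By Lemma 3, (5) also holds for $M,N$ over $H$.

In particular $\operatorname{End}M=\mathbb C$. As $M$ is a direct sum of stable modules, it is stable. Every semistable orbit has a closed orbit in its closure, and stability is open, so every semistable point is stable. The remaining assertions follow from (5), because there are no non-zero maps between non-isomorphic stable modules. ∎

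## 5. Proof of the theorem

### Step 1. The resolution

By Proposition 5 and (B), $W=\operatorname{Rep}^{ss}/\mathbf G$ is a fine moduli scheme. Let $P$ be its universal module. Each tangent space $T_wW=\operatorname{Ext}^1_H(P_w,P_w)$ has dimension $2n$. The action of $Z$ on the line bundle $eP$ defines a morphism $\pi:W\to X$. Since $\operatorname{End}_HP_w=\mathbb C$, the centre acts on all of $P_w$ through the character $\pi(w)$.

The map $W_{\rm red}\to X$ is projective. To see this, let $T\subset\operatorname{Rep}$ be the reduced closed subscheme on which $Z$ acts by scalars. Then $W_{\rm red}=T^{ss}/\mathbf G$ is projective over $T/\!/\mathbf G$. The ring $\mathbb C[T]^{\mathbf G}$ is generated by finitely many traces of elements of $H$. Each element of $H$ is integral over $Z$, hence so are its eigenvalues and its trace. So $T/\!/\mathbf G$ is finite over $X$.

Let $U$ be the smooth locus of $X$. By (A), each point of $U$ is the central character of exactly one module of dimension $|G|$. That module restricts to $R$ and is simple, hence stable. Thus $\pi^{-1}(U)_{\rm red}\to U$ is a proper bijection onto a smooth complex variety, and so is an isomorphism.

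Let $Y$ be the closure of $\pi^{-1}(U)$, with its reduced structure. It is irreducible of dimension $2n$, and its tangent spaces have dimension at most $2n$. So $Y$ is smooth, and $\pi:Y\to X$ is a projective resolution. We keep the name $P$ for the restriction to $Y$. As $Y$ is reduced, $Z$ acts on $P$ through $\pi$.

### Step 2. The diagonal

Since $\pi$ is proper and $H$ has finite global dimension, we have functors
$$\Phi=R\Gamma(Y,P\otimes-),\qquad\Psi=P^\vee\otimes^L_H-$$
between $D^b(\operatorname{coh}Y)$ and $D^b(\operatorname{mod}H)$, with $\Psi$ left adjoint to $\Phi$. By Lemma 1, $\Psi\Phi=Rp_{1*}(Q\otimes p_2^*-)$, where $Q$ is the complex of vector bundles on $Y\times Y$ with terms
$$Q^{-p}=p_1^*P^\vee\otimes_{\mathcal O[G]}\big(\textstyle\bigwedge^pV\otimes p_2^*P\big),\qquad0\le p\le2n.$$
The counit is induced by the evaluation map $Q\to\mathcal O_\Delta$, where $\Delta$ is the diagonal. We claim that this map is a quasi-isomorphism.

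The fibre of $Q^\vee$ at $(y,y')$ is the complex $(\Omega^G,d)$ computing $\operatorname{Ext}_H^\bullet(P_{y'},P_y)$. By Proposition 5, $Q$ is exact off $\Delta$, which has codimension $2n$. By (C), $Q$ is a resolution of a sheaf $\mathcal Q$ supported on $\Delta$. This sheaf has projective dimension at most $2n$. By the Auslander–Buchsbaum formula, its only associated point is the generic point of $\Delta$.

Evaluation $\mathcal Q\to\mathcal O_\Delta$ is surjective. Over $U$ we have $H|_U=\mathcal End(P|_U)$, so evaluation is an isomorphism over $U\times U$. Its kernel therefore has no associated points and is zero. This proves the claim. So the counit $\Psi\Phi\to\mathrm{id}$ is an isomorphism.

### Step 3. Crepancy

The cokernel of the last differential of $Q^\vee$ is
$$\mathcal Ext^{2n}(\mathcal O_\Delta,\mathcal O_{Y\times Y})\cong\Delta_*\omega_Y^{-1}.$$
On the diagonal, this differential takes values in $\bigwedge^{2n}V^*\otimes\mathcal End_G(P)$ and is a sum of commutators. So the trace induces a map $\omega_Y^{-1}\to\mathcal O_Y$. This map is surjective because $\operatorname{tr}(1)=|G|$. Hence $\omega_Y\cong\mathcal O_Y$.

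As $X$ is normal, $\pi$ is an isomorphism outside a subset of $X$ of codimension at least two. A nowhere vanishing top form on $Y$ thus generates the line bundle $\omega_X$ outside this subset, and hence everywhere. Therefore $\pi^*\omega_X=\omega_Y$, so $\pi$ is crepant. By (D) and normality, we also get
$$R\Gamma(Y,\mathcal O_Y)=Z.\tag{6}$$

### Step 4. The unit

The matrix trace over $U$ defines a map $t:H\to\mathcal O(U)=Z$. The pairing $t(hh')$ gives a homomorphism of left $H$-modules $H\to\operatorname{Hom}_Z(H,Z)$. Both sides are reflexive over $Z$, and the map is an isomorphism over $U$, so it is an isomorphism. Since $H$ is maximal Cohen–Macaulay and $Z$ is Gorenstein, we get $H\cong R\operatorname{Hom}_Z(H,Z)$. By adjunction, composition with $t$ is a bijection
$$\operatorname{Hom}_{D(H)}(N,H)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D(Z)}(N,Z)\tag{7}$$
for every $N\in D^b(\operatorname{mod}H)$.

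Let $u:H\to\Phi\Psi H=R\Gamma(Y,\mathcal End\,P)$ be the unit, which is the action map. By (6), the trace $\mathcal End\,P\to\mathcal O_Y$ gives a morphism $t':\Phi\Psi H\to Z$ in $D(Z)$. We have $t'u=t$, since these two maps $H\to Z$ agree over $U$.

By (7), $t'=t\rho$ for some $\rho:\Phi\Psi H\to H$ in $D(H)$. Then $t\rho u=t$, and (7) gives $\rho u=\mathrm{id}$. So $H$ is a direct summand of $\Phi\Psi H$.

By Step 2 and the triangle identity, the unit is an isomorphism on every object in the image of $\Phi$. It is therefore an isomorphism on the summand $H$. Since $H$ has finite global dimension, it generates $D^b(\operatorname{mod}H)$ under shifts, cones and summands. So the unit is an isomorphism on all objects, and $\Phi$ and $\Psi$ are inverse equivalences.

Finally, suppose $w\in W\setminus Y$ is a closed point. The derived fibres of $\Psi(P_w)$ are dual to $R\operatorname{Hom}_H(P_w,P_y)$ for $y\in Y$, and these vanish by Proposition 5. Then $\Psi(P_w)=0$, which is impossible for an equivalence. So $W=Y$ as sets. All tangent spaces of $W$ have dimension $2n$, so $W$ is smooth and $W=Y$ as schemes. ∎

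**Remark.** The wreath product structure was needed only in Lemma 4. Any finite subgroup of $Sp(V)$ is conjugate into the compact symplectic group, and then commutes with $j$. So the proof gives the theorem for every symplectic reflection group whose good parameters contain a non-empty Zariski open set.
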